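\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathsf{Re}\,}
\renewcommand{\Im}{\mathsf{Im}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Exa}[Thm]{Example}
\begin{document}

\title[Stability groups of smooth CR-manifolds]{Stability groups of smooth CR-manifolds: realization and classification}
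\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which increasing unions of compact symmetry groups of a smooth generic submanifold become its full local CR stability group after a flat perturbation. No finite type condition is needed. For non-spherical strongly pseudoconvex hypersurfaces we show that no other local CR stability groups exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,p)$ be a germ of a smooth ($C^\infty$) generic submanifold of $\C^n$. The germs of biholomorphisms of $(\C^n,p)$ that preserve it form the {\em local stability group} $\Aut(M,p)$. The germs of smooth CR-diffeomorphisms of $(M,p)$ form the {\em local CR stability group} $\Aut_\CR(M,p)$. For suitably nondegenerate real-analytic germs these are Lie groups \cite{CM,BER97,Z97,LM}. {\sc Kim} and {\sc Zaitsev} \cite{KZ} discovered that smooth germs behave differently. Call a subgroup $G\subset\Aut(M,p)$ {\em realizable} if some smooth germ $(\wt M,p)$, of the same dimension as $M$ and tangent to it to infinite order, satisfies
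\begin{equation}\label{real}
\Aut(\wt M,p)=G,\qquad \Aut_\CR(\wt M,p)=\{g|_{\wt M}:g\in G\}.
\end{equation}
By \cite[Theorem 1.1]{KZ}, $G$ is realizable if $M$ has positive codimension and finite type and $G$ is an increasing countable union of finite groups.

Our first aim is to drop the finite type condition and to allow compact groups in place of finite ones. Our second aim is a converse, which classifies the local CR stability groups of all smooth strongly pseudoconvex hypersurfaces.

A compact group can force additional symmetries, and we describe these first. We call a subgroup $K\subset\Aut(\C^n,p)$ {\em compact} if it is a compact linear group in some holomorphic coordinates centered at $p$. By Cartan's averaging argument, this covers every compact group that fixes $p$ and acts continuously by biholomorphisms on a neighborhood of $p$. Let $K$ preserve $(M,p)$, and let $r$ and $d$ be the CR-dimension and the codimension of $M$. Using an invariant complement of $T^c_pM:=T_pM\cap iT_pM$ in $T_pM$, we obtain {\em adapted coordinates} $Z=(z,u+iv)\in\C^r\times\C^d$, in which
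$$T_pM=E:=\C^r\times\R^d,\qquad K\subset U(r)\times O(d).$$
Writing $K_x$ for the stabilizer of $x$, put
\begin{equation}\label{hull}
\begin{aligned}
X_K&:=\{(z,u+iv): v \text{ is fixed by } K_{(z,u)}\},\\
\wh K&:=\{L\in GL(n,\C): LZ\in KZ \text{ for all } Z\in X_K\}.
\end{aligned}
\end{equation}

\begin{Thm}\label{main}
Let $(M,p)$ be a germ of a smooth generic submanifold of $\C^n$ with $r,d\ge1$. Let $G_1\subset G_2\subset\cdots$ be compact subgroups of $\Aut(\C^n,p)$ preserving $(M,p)$, and put $G:=\bigcup_kG_k$, $\wh G:=\bigcup_k\wh{G_k}$. Then there is a smooth generic germ $(\wt M,p)$ of the same dimension, tangent to $(M,p)$ to infinite order, such that
\begin{enumerate}
\item[(i)] $\Aut(\wt M,p)=\wh G$;
\item[(ii)] $\Aut_\CR(\wt M,p)=\{g|_{\wt M}:g\in\wh G\}$.
\end{enumerate}
Every $G$-invariant germ with tangent space $T_pM$ is $\wh G$-invariant. Hence $G$ is realizable if and only if $\wh G=G$. This equality holds whenever each $G_k$ is finite or abelian.
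\end{Thm}

Thus $\wh G$ is the smallest stability group that a $G$-invariant germ with tangent space $T_pM$ can have. In particular it depends neither on the sequence $(G_k)$ nor on the coordinates. The condition $r\ge1$ is necessary, since for $r=0$ every diffeomorphism is CR. It follows from finite type, so Theorem~\ref{main} contains the theorem of \cite{KZ}.

\begin{Exa}\label{exa}
Let $K\subset U(n-1)$ act on $\C^{n-1}\times\C$ through the first factor, and let $E=\C^{n-1}\times\R$. Then $X_K=\C^n$ and
$$\wh K=\{U\in U(n-1): Uz\in Kz\text{ for all }z\in\C^{n-1}\}.$$
We call $K$ {\em saturated} if $\wh K=K$. The group $\wh K$ is always saturated, as it has the same orbits as $K$. For $n\ge3$ and $K=SU(n-1)$ one gets $\wh K=U(n-1)$, so this $K$ is not realizable. On the other hand, the group of all maps $(\alpha z_1,\beta z_2,w)$, with $|\alpha|=1$ and $\beta$ a root of unity, is realizable for the Levi-flat hyperplane $\Im w=0$ in $\C^3$.
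\end{Exa}

A hypersurface germ is {\em spherical} if it is CR-equivalent to a germ of the sphere. Its local CR stability group is then the stabilizer $P\subset PU(n,1)$ of a point of the sphere. The next theorem treats all other strongly pseudoconvex germs, including those that osculate the sphere to infinite order.

\begin{Thm}\label{class}
Let $(M,p)$ be a non-spherical germ of a smooth strongly pseudoconvex hypersurface in $\C^n$, $n\ge2$. In suitable affine coordinates, $f\mapsto df_p$ is an isomorphism of $\Aut_\CR(M,p)$ onto an increasing countable union of saturated compact subgroups of $U(n-1)$. Every such union occurs. Moreover, any finitely many elements of $\Aut_\CR(M,p)$ become linear after a smooth CR-embedding of $(M,p)$ into $\C^n$.
\end{Thm}

This leads to a criterion with no assumption on the group.

\begin{Cor}\label{iff}
Let $(M,p)$ be a germ of a smooth strongly pseudoconvex hypersurface. A subgroup $G\subset\Aut(M,p)$ is realizable if and only if either $G$ is an increasing countable union of compact subgroups with $\wh G=G$, or $(M,p)$ is spherical and \eqref{real} already holds with $\wt M=M$.
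\end{Cor}

\begin{Cor}
Up to isomorphism, the local CR stability groups of smooth strongly pseudoconvex hypersurfaces in $\C^2$ are exactly $P$, $S^1$ and the groups of roots of unity. Those of non-spherical smooth strongly pseudoconvex germs of unrestricted dimension are exactly the increasing countable unions of compact subgroups of $U(m)$, $m=1,2,\ldots$
\end{Cor}

The first assertion holds because all closed subgroups of $U(1)$ are saturated. For the second, let a compact $K\subset U(m)$ act diagonally on $(\C^m)^m$. An element of $\wh K$ preserves each summand and the diagonal, so it has the form $(L,\ldots,L)$. Evaluating it on a basis $(e_1,\ldots,e_m)$ gives $L\in K$. So this action is saturated, and Theorem~\ref{class} applies.

We now compare with earlier work. Compact Lie groups were realized as global automorphism groups of strongly pseudoconvex domains in \cite{BD,SZ}. From \cite{KZ} we take the plan of perturbing $M$ on $G_k$-invariant sets that shrink to $p$. The jet count used there is not available to us, because invariant jets of submanifolds can be far fewer than jets of biholomorphisms. We count along a thickened curve in a Segre variety instead. This gives an equivariant version of the generic non-embeddability theorems of {\sc Forstneri\v c} \cite{Fo}. Segre varieties were used to obstruct embeddings by {\sc Zaitsev} \cite{Z08} and {\sc Kossovskiy--Xiao} \cite{KX}.

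For real-analytic hypersurfaces, the linearization in Theorem~\ref{class} is due to {\sc Kruzhilin--Loboda} \cite{KL}. For smooth ones, the reduction of the differentials to $U(n-1)$ appears in {\sc Opshtein} \cite[Th\'eor\`eme 4.4]{O}. Sphericity or flatness on suitable open sets is known for contractions \cite{S,KY}, and for flows and global automorphisms with a higher order fixed point \cite{CMe,E}. Our proof adapts the method of developed curves that {\sc Frances} \cite{Fr} used for conformal vector fields to arbitrary groups of germs. {\sc Kim} and {\sc Krantz} \cite[Problem 8.3]{KK} posed the problem of linearizing a holomorphic automorphism of a smooth non-spherical germ. Theorem~\ref{class} does this by a CR change of embedding, and Example~\ref{nonlin} shows that a biholomorphic change need not exist. We do not classify the groups $\Aut(M,p)$ when they are smaller than $\Aut_\CR(M,p)$, and our converse is limited to the strongly pseudoconvex case.

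\section{Jets and transversal maps into hypersurfaces}

A smooth CR-function $f$ on a generic submanifold has, at each point, a unique formal Taylor series in the holomorphic coordinates $Z$ (see \cite[\S1.7]{BER}). Its derivatives, defined by $df=\sum_j(\partial_jf)\,dZ_j$, are again smooth CR-functions. Let $S=\{\varrho=0\}$, $d\varrho\ne0$, be a smooth real hypersurface in an open subset of $\C^N$. A CR-map $f\colon M\to S$ is {\em transversal} at $q$ if $df(T_qM)\not\subset T^c_{f(q)}S$. This is an open condition on $q$.

In this section $r,d\ge1$, and we fix $x=(z_0,u_0)\in E$ with $z_0\ne0$ and $u_0\ne0$. Let $J^\ell_x$ be the space of $\ell$-jets at $x$ of maps $E\to\R^d$. We identify jets with Taylor polynomials $\phi(z,\bar z,u)$.

\begin{Def}
\begin{enumerate}
\item A linear subspace $\F\subset J^\ell_x$ is {\em admissible} if it is closed under multiplication by the jets of $|z|^2$ and $|u|^2$, and evaluation at $x$ maps it onto $\R^d$.
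\item A jet $\phi\in J^\ell_x$ is {\em $S$-special} if there is a holomorphic polynomial map $F\colon\C^n\to\C^N$ of degree at most $\ell$ with the following properties. At $q:=(z_0,u_0+i\phi(x))$ we have $F(q)\in S$ and $\partial(\varrho\circ F)(q)\ne0$, and the function $\varrho(F(z,u+i\phi))$ has zero $\ell$-jet at $x$.
\end{enumerate}
\end{Def}

If a generic graph $v=\phi(z,\bar z,u)$ has a CR-map into $S$ that is transversal at $q$, then $j^\ell_x\phi$ is $S$-special. Indeed, one takes for $F$ the Taylor polynomial of the map.

\begin{Prop}\label{jets}
There is $\ell=\ell(n,N)$ such that, for every $S\subset\C^N$ and every admissible $\F\subset J^\ell_x$, the $S$-special jets in $\F$ form a set of measure zero in $\F$.
\end{Prop}

We shall use the integers and the ring
\begin{gather*}
A:=2N+2,\qquad B:=2N+2N\binom{n+A}{n}+1,\qquad \ell:=A+B,\\
\cR:=\C[[s,t]]/(s^A,t^B).
\end{gather*}
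Series of order greater than $\ell$ vanish in $\cR$. Let $\phi\in\F$ be such that $I\pm i\phi_u(x)$ are invertible, and treat $\bar z$ as an independent variable. The implicit function theorem gives a unique holomorphic germ
$$\sigma(s,t)=\big((1+s)z_0,\,(1+t)\bar z_0,\,U(s,t)\big),\qquad U(0,0)=u_0,$$
such that $W^\pm:=U\pm i\phi\circ\sigma$ satisfy
\begin{equation}\label{segre}
W^+(0,t)=u_0+i\phi(x),\qquad W^-(s,t)=W^-(0,t).
\end{equation}
The first equation determines $U(0,t)$, and the second then determines $U(s,t)$. Put
$$\Theta(\phi):=W^+(s,t)-W^+(0,0)\in(s\cR)^d.$$

\begin{Lem}\label{span}
There is an open set $\F'\subset\F$ of full measure on which $\Theta$ is defined and smooth, and at each point of which the image of $d\Theta$ spans $(s\cR)^d$ over $\C$.
\end{Lem}

\begin{proof}
Let $\mathcal I:=(z\cdot\bar z,\,u\cdot u)$. By \eqref{segre},
$$U_s(0,0)=i(I-i\phi_u(x))^{-1}\phi_z(x)z_0,\qquad U_t(0,0)=\overline{U_s(0,0)}.$$
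So the Jacobian determinant of $\mathcal I\circ\sigma$ at $0$ equals
$$-4i|z_0|^2\,\Re\big(u_0\cdot(I-i\phi_u(x))^{-1}\phi_z(x)z_0\big).$$
This is a rational function of $\phi\in\F$. It is defined and nonzero at $\phi=(|z|^2-|z_0|^2)\nu$, where $\nu\in\F$ and $\nu(x)=u_0$. Let $\F'$ be the set where $I\pm i\phi_u(x)$ are invertible and this function is nonzero.

Fix $\phi\in\F'$. The construction of $\Theta$ extends holomorphically to a neighborhood of $\phi$ in $\F\otimes\C$, and it suffices to prove that the differential of this extension is onto. Let $h\in s\cR$ and $\nu\in\F$. Since $\mathcal I\circ\sigma$ is invertible, $h=\mathcal P(\mathcal I\circ\sigma)$ in $\cR$ for some complex polynomial $\mathcal P$. The jet $\eta$ of $\mathcal P(\mathcal I)\nu$ lies in $\F\otimes\C$, and $\eta\circ\sigma=h\cdot(\nu\circ\sigma)$ in $\cR^d$.

Differentiate \eqref{segre} in the direction $\eta$, working in $\cR$. As $\eta\circ\sigma$ is divisible by $s$, the first equation gives $\dot U(0,t)=0$. The second then gives $\dot W^-=0$. Hence
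$$\dot\Theta=\dot W^+=2\dot U=2ih\,(I-i\phi_u\circ\sigma)^{-1}(\nu\circ\sigma).$$
When $\nu(x)$ runs through a basis of $\R^d$, the vectors $(I-i\phi_u\circ\sigma)^{-1}(\nu\circ\sigma)$ form a basis of $\cR^d$ over $\cR$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jets}]
Let $\phi\in\F'$ be $S$-special. Write $F(q+Z)=y+a(Z)$ with $a(0)=0$, and let $\varrho_y(Y,\bar Y)$ be the Taylor polynomial of degree $\ell$ of $\varrho(y+Y)$. We complexify the vanishing condition and substitute $\sigma$. This gives
\begin{equation}\label{inc}
\varrho_y\big(a(sz_0,\Theta(\phi)),\,b(t)\big)=0\quad\text{in }\cR,
\end{equation}
where $b(t)=\bar a(t\bar z_0,W^-(0,t)-W^-(0,0))$ does not involve $s$. The covector $\partial(\varrho\circ F)(q)$ is nonzero and annihilates the complex tangent space of $\{v=\phi\}$, which is a graph over $\C^r$. Therefore, with $w=u+iv$,
\begin{equation}\label{trans}
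\partial\varrho(y)\,a_w(0)\ne0.
\end{equation}

The arguments of $a$ in \eqref{inc} are divisible by $s$. So only the terms of $a$ of degree less than $A$ matter, and only the terms of $b$ of degree less than $B$. We now forget the relation between $a$ and $b$. Let $\Pi$ be the manifold of all triples $(y,a,b)$ satisfying \eqref{trans}, where $y\in S$ and $a,b$ are polynomials of these degrees without constant term. Then
$$\dim_\R\Pi\le 2N+2N\binom{n+A}{n}+2NB<(A-1)B.$$

The left side of \eqref{inc} defines a smooth map $\Psi\colon\F'\times\Pi\to\cR$. Its derivative in $\phi$ is $c\cdot d\Theta$, where the row $c\in\cR^d$ has the constant term \eqref{trans}. So some entry of $c$ is a unit. By Lemma~\ref{span}, the image of this derivative spans $s\cR$ over $\C$. Hence the real rank of $\Psi$ is everywhere at least $(A-1)B$. Consequently $\Psi^{-1}(0)$ is covered by countably many submanifolds of dimension less than $\dim\F$, and its projection to $\F$ has measure zero.
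\end{proof}

Among the targets $S$ we shall use the hyperquadrics
$$Q_m:=\Big\{\Re\Big(Y_0+\sum_{j=1}^mY_j\bar Y_{m+j}\Big)=0\Big\}\subset\C^{2m+1},\qquad m\ge1.$$

\begin{Lem}\label{linear}
Let $M'\subset\C^n$ be a generic submanifold. Assume that no smooth CR-map from an open subset of $M'$ into any $Q_m$ is transversal at any point. Then:
\begin{enumerate}
\item a real polynomial vanishing on a nonempty open subset of $M'$ is zero;
\item a smooth CR-map $f\colon M'\to\C^N$ with $|f(Z)|=|Z|$ is locally the restriction of a complex linear map.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a_j,b_j$ be smooth CR-functions with $\sum a_j\bar b_j=0$ on an open subset of $M'$. Both $(0,a,b)$ and $(0,ia,b)$ map this subset into a hyperquadric $Q_m$. They are nowhere transversal, so
$$\sum_j(\bar b_j\,\partial_ka_j\pm\bar a_j\,\partial_kb_j)=0\qquad\text{for all }k.$$
Thus $\sum_j(\partial_ka_j)\bar b_j=0$ and $\sum_ja_j\overline{\partial_kb_j}=0$. These identities have the same form as the original one. By induction,
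$$\sum_j\partial^\alpha a_j\,\overline{\partial^\beta b_j}=0\qquad\text{for all multi-indices }\alpha,\beta.$$
For polynomials $a_j,b_j$ this gives (1). Applied to $|f|^2-|Z|^2=0$ with $\alpha=\beta$ of length $2$, it gives $\partial^\alpha f=0$. So locally $f=LZ+c$. By (1), $|LZ+c|^2=|Z|^2$ on $\C^n$, and hence $c=0$.
\end{proof}

\section{Realization of unions of compact groups}

We use the principal orbit theorem \cite[Chapter IV, \S3]{Br}. For a compact linear group $K$ acting on $E$, it provides an open dense set of {\em principal} points $x_0$, with the property that every stabilizer $K_x$, $x\in E$, contains a conjugate of $K_{x_0}$. A superscript $H$ denotes the set of $H$-fixed points.

\begin{Lem}\label{groups}
Let $K\subset U(r)\times O(d)$ be a compact group.
\begin{enumerate}
\item $\wh K$ is a compact subgroup of $U(r)\times O(d)$ containing $K$. It equals $K$ if $K$ is finite or abelian.
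\item Suppose each element of $K$ preserves a given germ of a submanifold at $0$ with tangent space $E$. Then the germ is the graph of a $K$-equivariant map from a ball in $E$ to $\R^d$, and it is $\wh K$-invariant.
\item Let $H$ be the stabilizer of a principal point $x_0\in E$. Then $X_K\subset K\cdot(\C^n)^H$. For all $x$ in an open dense subset of $E^H$, the values at $x$ of the equivariant polynomial maps $E\to\R^d$ fill $(\R^d)^H$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Since $E\subset X_K$, each $L\in\wh K$ maps $\C^r$ and $\R^d$ isometrically to themselves. So $\wh K$ is a closed subsemigroup of $U(r)\times O(d)$, and therefore a subgroup. If $K$ is finite, $E$ is covered by the finitely many subspaces $\ker(L-g)$, $g\in K$. Then $L=g$ on $E$ for some $g$, and hence on $\C^n$.

If $K$ is abelian, $E$ is a sum of lines and planes on which $K$ acts by signs and rotations. A point whose components are all nonzero has trivial stabilizer. So $X_K$ is dense, and $LZ\in KZ$ for all $Z\in\C^n$. Let $e_1,\ldots,e_n$ be a basis that diagonalizes $K$. Taking $Z=e_j$ shows that $L$ is diagonal, and taking $Z=\sum e_j$ shows that $L\in K$.

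(2) Write the germ as $v=\phi(x)$. For large $j$, the elements $g\in K$ with $\phi(gx)=g\phi(x)$ for $|x|<1/j$ form a closed subgroup. These subgroups increase to $K$. By Baire's theorem they are eventually open, and by compactness one of them is $K$. Now $K_x$ fixes $\phi(x)$, so the graph is a union of $K$-orbits in $X_K$. Each of these is preserved by $\wh K$.

(3) A point of $X_K$ is fixed by some $K_x$, and so by a conjugate of $H$. This gives the inclusion. For $v\in(\R^d)^H$, approximate the map $gx_0\mapsto gv$ uniformly on $Kx_0$ by polynomials, and average over $K$. This shows that the values at $x_0$ of equivariant polynomial maps form a dense subspace of $(\R^d)^H$, hence all of it. Equivariant maps send $E^H$ into $(\R^d)^H$. Polynomial ones whose values form a basis at $x_0$ do so on a Zariski open subset of $E^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions following (ii) are consequences of (i), (ii) and Lemma~\ref{groups}. A holomorphic germ is determined by its restriction to a generic submanifold. So it suffices to construct a $G$-invariant $\wt M$, tangent to $M$ to infinite order, such that every element of $\Aut_\CR(\wt M,p)$ is the restriction of an element of some $\wh{G_k}$. For each $k$ we fix coordinates adapted to $G_k$ and call them the $k$-th coordinates.

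\smallskip
{\em Step 1. Shells and a complex submanifold.}
Choose $x_0\in T_pM$ that is principal for every $G_k$ and has nonzero $z$- and $u$-components in all of these coordinate systems. This is a countable family of open dense conditions. The stabilizers $H_k\subset G_k$ of $x_0$ increase. Their fixed point sets are therefore decreasing germs of complex submanifolds. After discarding finitely many $k$, we may assume that they all equal one germ $\Lambda$.

In the $k$-th coordinates $\Lambda$ is a linear subspace $\Lambda_k\cong\C^{r'}\times\C^{d'}$. We have $r',d'\ge1$, because $H_k$ fixes both components of $x_0$. Put $E_k:=E\cap\Lambda_k\cong\C^{r'}\times\R^{d'}$. Every $G_k$-equivariant map $E\to\R^d$ sends $E_k$ into $\R^{d'}$. So if its graph is generic in $\C^n$, the part of the graph over $E_k$ is generic in $\Lambda_k$.

Choose balls $B_k$ about $p$ in the $k$-th coordinates, shrinking to $p$, with $2B_k$ inside the chart and $2B_{k+1}\subset B_k$. We take them so small that:
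\begin{itemize}
\item in $2B_k$, $M$ is the graph of a $G_k$-equivariant map $\phi_k$, and $\Lambda=\Lambda_k$;
\item $M$ and $M\cap\Lambda$ meet $\partial B_k$ transversally;
\item $M\cap\Lambda\cap B_k$ is diffeomorphic to a ball.
\end{itemize}
The shell $M\cap(B_k\setminus\overline{B_{k+1}})$ is the graph of $\phi_k$ over a $G_k$-invariant open set $\Omega_k\subset E$.

Let $\mathcal E_k$ be the Fr\'echet space of smooth $G_k$-equivariant maps $E\to\R^d$ that vanish with all derivatives outside $\Omega_k$. For $\psi=(\psi_k)\in\prod\mathcal E_k$ we define $\iota\colon M\to\C^n$ as follows. On the $k$-th shell, $\iota(Z):=Z+(0,i\psi_k(z,u))$ in the $k$-th coordinates. Off the shells, $\iota:=\id$. In the original coordinates $\iota=\id+\sum e_k$, where $e_k$ vanishes with all derivatives off the $k$-th shell and depends continuously on $\psi_k$.

Choose open neighborhoods $\mathcal U_k\subset\mathcal E_k$ of $0$ on which $\|e_k\|_{C^k}<2^{-k}\eps$ and the image of the $k$-th shell stays in $2B_k$. For small $\eps>0$ and $\psi\in\mathcal U:=\prod\mathcal U_k$, the map $\iota$ is a smooth embedding that agrees with the identity to infinite order at $p$. Its image $\wt M$ is generic. Since $\iota$ commutes with $G_k$ on $M\cap B_k$, the germ $(\wt M,p)$ is $G$-invariant.

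Let $M_k$ and $M_k'$ be the graphs of $\phi_k+\psi_k$ over $\Omega_k$ and $\Omega_k\cap E_k$. The $M_k$ are disjoint, and their union is open and dense in $\wt M$ near $p$. By Lemma~\ref{groups}(3), $M_k=G_kM'_k$.

\smallskip
{\em Step 2. Choice of the perturbation.}
By Lemma~\ref{groups}(3) there is a countable dense set $D_k\subset\Omega_k\cap E_k$ of points $x$, with nonzero $z$- and $u$-components, at which the jets of the restrictions to $E_k$ of equivariant maps form an admissible space $\F$. After multiplication by an invariant cutoff function, each jet in $\F$ comes from an element of $\mathcal E_k$ supported in any prescribed neighborhood of $G_kx$.

For $x\in D_k$ we consider a countable family of hypersurfaces $S$. It consists of all $Q_m$ and of the hypersurfaces
\begin{equation}\label{targets}
\{(z,u+iv)\in\C^n:(z,u)\in O,\ v_j=(\phi_l+\psi_l)_j(z,u)\}.
\end{equation}
Here $l\ge1$ and $1\le j\le d$, and $O\Subset\Omega_l$ runs through a countable base of open sets, subject to $\overline O\cap G_kx=\emptyset$ when $l=k$.

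We claim that, for each such choice, the set of $\psi\in\mathcal U$ for which
$$j^\ell_x\big((\phi_k+\psi_k)|_{E_k}\big)\quad\text{is $S$-special}$$
is meagre. Here $\ell$ is given by Proposition~\ref{jets}, with $\Lambda_k$ in place of $\C^n$.

First, this set is a countable union of closed sets. They are obtained by bounding the coefficients of $F$ from above, bounding $|\partial(\varrho\circ F)(q)|$ from below and, in the case \eqref{targets}, requiring $F(q)$ to lie over a given compact subset of $O$. Second, its complement is dense. Indeed, we can vary $\psi_k$ in a finite-dimensional space of maps supported near $G_kx$ whose jets fill $\F$. This leaves $S$ unchanged, so Proposition~\ref{jets} applies. The claim follows.

The space $\mathcal U$ is completely metrizable. By Baire's theorem we can fix $\psi$ outside all these sets. Since transversality is an open condition and $D_k$ is dense, each $M_k'\subset\Lambda_k$ then satisfies the hypothesis of Lemma~\ref{linear}.

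\smallskip
{\em Step 3. Automorphisms preserve orbits.}
Let $f\in\Aut_\CR(\wt M,p)$. Choose $k_0$ such that $f$ is a CR-diffeomorphism from $\iota(M\cap B_{k_0})$ into $\iota(M\cap B_1)$. We show that
\begin{equation}\label{orbit}
f(q)\in G_kq\qquad\text{for all }q\in M_k,\ k\ge k_0.
\end{equation}
This condition is closed in $q$. By density we may assume that $f(q)\in M_l$ for some $l$, and that $q=gq_0$ with $g\in G_k$ and $q_0$ lying over a point $x\in D_k$.

Suppose that $f(q)\notin G_kq$. Then $f(q)$ lies over one of the sets $O$ allowed in \eqref{targets}. So $f\circ g$ maps $(M'_k,q_0)$ into each of the $d$ corresponding hypersurfaces. The space $T_{q_0}M'_k$ is not contained in $T^c_{q_0}M_k$, since its complex span $\Lambda_k$ contains vectors $(0,iv)\ne0$. The CR-diffeomorphism $f\circ g$ therefore sends some vector of $T_{q_0}M_k'$ outside $T^c_{f(q)}M_l$. The latter space is the intersection of the complex tangent spaces of the $d$ hypersurfaces. Hence our map is transversal to one of them at $q_0$, contrary to Step 2.

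\smallskip
{\em Step 4. Automorphisms are linear.}
Put $k:=k_0$ and $M':=\iota(M\cap\Lambda\cap B_k)$. For $l\ge k$, \eqref{orbit} gives $|f(Z)|=|Z|$ on $M'_l$ in the $l$-th coordinates. By Lemma~\ref{linear}(2), $f$ is linear in these coordinates on each component of $M'_l$.

Every other point $q\ne p$ of $M'$ lies on a smooth hypersurface of $M'$ that separates some $M'_l$ from $M'_{l+1}$. On each side, $f$ agrees with a holomorphic map defined near $q$ in $\Lambda$. Both maps have the Taylor series of $f|_{M'}$ at $q$, so they coincide. Thus $f|_{M'}$ extends holomorphically to a neighborhood in $\Lambda$ of each point of $M'\setminus\{p\}$.

The manifold $M'\setminus\{p\}$ is generic in $\Lambda$, and it is connected because $\dim M'\ge3$. By the identity principle, $f$ agrees on all of $M'$ with a single map that is linear in the $k$-th coordinates. This map must be $L|_{\Lambda_k}$, where $L$ is the complex linear extension of $df_p$.

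For $g\in G_k$ the map $f\circ g$ also satisfies \eqref{orbit}, so $f\circ g=Lg$ on $M'$. Since $G_kM'=\iota(M\cap B_k)$, we conclude that $f=L$ near $p$ in $\wt M$.

Finally, let $\mathcal P$ be a $G_k$-invariant real polynomial and let $g\in G_k$. By \eqref{orbit}, $\mathcal P(LgZ)-\mathcal P(Z)$ vanishes on $M'_k$. By Lemma~\ref{linear}(1) it vanishes on $\Lambda_k$. Invariant polynomials separate the orbits of a compact group. Hence $LZ\in G_kZ$ for all $Z\in G_k\Lambda_k\supset X_{G_k}$, that is, $L\in\wh{G_k}$.
\end{proof}

\section{Stability groups of strongly pseudoconvex hypersurfaces}

Let $\HH:=\{\Im w=|z|^2\}\subset\C^{n-1}\times\C$. The group $PU(n,1)$ acts on its projective closure. We identify $\HH$ with the subgroup of Heisenberg translations, which preserve $\Im w-|z|^2$. Its one-parameter subgroups are
$$c_X(t)=(t\xi,\ t\mu+it^2|\xi|^2),\qquad X=(\xi,\mu)\in\C^{n-1}\times\R.$$
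In the coordinates $(z^*,w^*):=(z/w,-1/w)$ the quadric keeps its equation, and the stabilizer $P$ of $0$ consists of the maps
\begin{equation}\label{P}
(z^*,w^*)\mapsto\big(\lambda^{-1}U(z^*+a),\ \lambda^{-2}(w^*+2i\langle z^*,a\rangle+\tau+i|a|^2)\big),
\end{equation}
with $\lambda>0$, $U\in U(n-1)$, $a\in\C^{n-1}$ and $\tau\in\R$. The parameter $\lambda$ is a character of $P$. An element $h\in P$ multiplies $\Im w-|z|^2$ by $\lambda(h)^{-2}|(w\circ h)/w|^2$, and this factor equals $\lambda(h)^2$ at $0$. Consequently, for $c,c'\in\HH\setminus\{0\}$ and $g,h\in P$,
\begin{equation}\label{factor}
hc=c'g\ \text{ in }PU(n,1)\quad\Longrightarrow\quad
\lambda(g)=\frac{|w^*(c)|}{\lambda(h)\,|w^*(c')|}.
\end{equation}

We need the following facts from the theory of Cartan, Tanaka and Chern--Moser (see \cite{CM} and \cite[\S4.2.4]{CS}). A smooth strongly pseudoconvex hypersurface $M$ carries a principal $P$-bundle $\pi\colon\mathcal B\to M$ with an $\mathfrak{su}(n,1)$-valued Cartan connection $\omega$. Local CR-diffeomorphisms lift uniquely to bundle maps preserving $\omega$; we denote the lifts by the same letters. The norm $\kappa$ of the Chern--Moser tensor (of Cartan's tensor if $n=2$) is a continuous function on $\mathcal B$. It is invariant under these lifts, and
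\begin{equation}\label{weight}
\kappa(bg)=\lambda(g)^m\kappa(b),\qquad g\in P,
\end{equation}
with $m=2$ for $n\ge3$ and $m=4$ for $n=2$. If $\kappa$ vanishes over a neighborhood of $p$, then $(M,p)$ is spherical.

Fix $b_0\in\pi^{-1}(p)$. The equation $f(b_0)=b_0h(f)$ defines a homomorphism $h\colon\Aut_\CR(M,p)\to P$. Let $\Gamma$ be its image. By changing $b_0$ we can replace $\Gamma$ by any conjugate in $P$. For a curve $c\colon[0,1]\to\HH$ with $c(0)=0$, let $\wh c$ be the solution of
$$\omega(\wh c\,')=c^{-1}c',\qquad \wh c(0)=b_0.$$
It exists on $[0,1]$ and stays in a prescribed compact neighborhood of $b_0$ whenever $c$ is short enough. The map $\Exp(X):=\pi(\wh{c_X}(1))$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $p$. The next lemma follows the method of \cite{Fr}.

\begin{Lem}\label{escape}
For each finite set $T\subset\Gamma$ there is $R>0$ with the following property. Let $X\ne0$ and $h_1,h_2,\ldots\in T$. Put $\gamma_0:=\id$, $\gamma_j:=h_j\cdots h_1$ and $c_j:=\gamma_j\circ c_X$. Assume that
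\begin{enumerate}
\item[(a)] $|w^*(c_j(t))|\ge R$ for all $j\ge0$ and $0<t\le1$;
\item[(b)] $\lambda(\gamma_j)\,|w^*(c_j(1))|\to\infty$.
\end{enumerate}
Then $\kappa$ vanishes over $\Exp(X)$.
\end{Lem}

\begin{proof}
By (a), $|z|^2\le|w|\le1/R$ along $c_j$. Each real coordinate of $c_j$ is a rational function of $t$ of degree at most $4$. So it is constant or takes each value at most four times. Hence the length of $c_j$ is $O(R^{-1/2})$, with a constant depending only on $n$. For large $R$, all $\wh{c_j}$ therefore lie in one compact neighborhood of $b_0$, on which automorphisms representing the elements of $T$ are defined.

Let $h_j=h(f_j)$, and write $h_jc_{j-1}(t)=c_j(t)g_j(t)$ with $g_j(t)\in P$. The curves $f_j\circ\wh{c_{j-1}}$ and $\wh{c_j}g_j$ both start at $b_0h_j$. The value of $\omega$ on the velocity of the first is $c_{j-1}^{-1}c_{j-1}'$. On the velocity of the second it is
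$$\mathrm{Ad}(g_j^{-1})(c_j^{-1}c_j')+g_j^{-1}g_j'=(c_jg_j)^{-1}(c_jg_j)'=c_{j-1}^{-1}c_{j-1}'.$$
So the two curves coincide. By \eqref{weight}, \eqref{factor} and induction,
$$\kappa(\wh{c_0}(1))=\Big(\frac{|w^*(c_0(1))|}{\lambda(\gamma_j)\,|w^*(c_j(1))|}\Big)^m\kappa(\wh{c_j}(1)).$$
The last factor is bounded, so the right side tends to $0$ by (b).
\end{proof}

\begin{Prop}\label{unitary}
If $(M,p)$ is not spherical, then $b_0$ can be chosen so that $\Gamma\subset U(n-1)$.
\end{Prop}

\begin{proof}
We eliminate the parameters $\lambda$, $a$ and $\tau$ of \eqref{P} in turn. Each time we argue by contradiction and verify (a) and (b) for all small $X=(\xi,\mu)$ with $\mu\ne0$. By Lemma~\ref{escape} and the continuity of $\kappa$, this would make $(M,p)$ spherical. Along $c_X$ we have
\begin{equation}\label{arc}
z^*(t)=\frac{\xi}{\mu+it|\xi|^2},\qquad w^*(t)=-\frac1{t\mu+it^2|\xi|^2}.
\end{equation}

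Suppose that $\lambda\not\equiv1$ on $\Gamma$, and pick $g\in\Gamma$ with $\lambda=\lambda(g)<1$. The map \eqref{P} then has a finite fixed point on the quadric. After conjugation, $g(z^*,w^*)=(\lambda^{-1}Uz^*,\lambda^{-2}w^*)$. The constant sequence $h_j=g$ satisfies (a) and (b). Hence $\lambda\equiv1$, and $\Gamma$ acts on the $z^*$-space by Euclidean isometries $gy=U_gy+\beta_g$.

Suppose that this action has no fixed point. Fixed point sets are affine subspaces, so some finite set $T=T^{-1}\subset\Gamma$ has no common fixed point. We use the standard harmonic base point of an isometric action. The quadratic polynomial $\sum_{g\in T}|gy-y|^2$ attains its minimum, and after conjugation it does so at $y=0$. Since $U_g^*\beta_g=-\beta_{g^{-1}}$, the vanishing of its gradient means that $\sum_T\beta_g=0$, and then also $\sum_TU_g^*\beta_g=0$. Therefore
$$\frac1{|T|}\sum_{g\in T}|gy|^2=|y|^2+\eps,\qquad \eps:=\frac1{|T|}\sum_{g\in T}|\beta_g|^2>0.$$
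So for every $y$ we can choose $h_1,h_2,\ldots\in T$ with
\begin{equation}\label{greedy}
|\gamma_jy|^2\ge|y|^2+j\eps\qquad\text{for all }j.
\end{equation}
Let $R$ be given by Lemma~\ref{escape}. Let $C$ be the compact arc $z^*([0,1])$ from \eqref{arc}, and let $y_1:=z^*(1)$. Recall that $|w^*|\ge|z^*|^2$ on the quadric. There are two cases.

Let $|y_1|>\sqrt R$. For $0\le t\le 1$,
$$\Re\langle z^*(t),y_1\rangle=\frac{\mu^2+t|\xi|^4}{\mu^2+t^2|\xi|^4}\,|y_1|^2\ge|y_1|^2.$$
So $C$ is a compact subset of an open half-space at distance $\sqrt R$ from $0$. It therefore lies in a ball whose center $y$ and radius $\rho$ satisfy $|y|-\rho\ge\sqrt R$. Take the sequence \eqref{greedy} for this center. Then $|z^*|\ge|\gamma_jy|-\rho$ along $c_j$, which gives (a) and (b).

Let $|y_1|\le\sqrt R$. Then $|\xi|\le\sqrt R(|\mu|+|\xi|^2)$. For small $X$ this gives $|\xi|\le2\sqrt R|\mu|$, so $C$ lies in the closed ball of radius $2\sqrt R$ about $0$. Take the sequence \eqref{greedy} for $y=0$, which does not depend on $X$. Then (b) holds, and (a) holds for $j\ge9R/\eps$. For the finitely many remaining $j$, (a) holds when $X$ is small, because $\gamma_j$ fixes $0\in\HH$ and is continuous there.

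Thus the action has a fixed point. After conjugation every $g\in\Gamma$ has the form $(Uz^*,w^*+\tau)$. Suppose that $\tau\ne0$ for some $g$. By \eqref{arc}, $\Re w^*$ has constant sign along $c_X$. One of $g$ and $g^{-1}$ increases $|\Re w^*|$ by $|\tau|$ along the whole curve, and its iterates satisfy (a) and (b). Hence $\tau\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Choose $b_0$ as in Proposition~\ref{unitary}. For $U\in U(n-1)$ write $U(\xi,\mu):=(U\xi,\mu)$, so that $Uc_X=c_{UX}U$ in $PU(n,1)$. The comparison of curves in Lemma~\ref{escape} shows that an automorphism $f$ with $h(f)=U$ equals
$$f_U:=\Exp\circ U\circ\Exp^{-1}$$
near $p$. In particular $h$ is injective. The map $d\Exp_0$ sends $\C^{n-1}$ complex linearly onto $T^c_pM$. So there are affine coordinates in which $p=0$ and $d\Exp_0$ is the inclusion of $\C^{n-1}\times\R$. In these coordinates $df_p=h(f)$.

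For large $j$, let $K_j$ be the set of all $U\in U(n-1)$ for which $f_U$ is CR on $\Exp(\{|X|<1/j\})$. These are closed subgroups, and they increase to $\Gamma$. Using the normalized Haar measure, put
\begin{equation}\label{average}
\Phi_j:=\int_{K_j}U^{-1}f_U\,dU.
\end{equation}
This is a smooth CR-map into $\C^n$ whose differential at $p$ is the identity. It satisfies $\Phi_j\circ f_U=U\Phi_j$ for $U\in K_j$. So it is a CR-embedding that linearizes $K_j$, which proves the last assertion of the theorem.

By Lemma~\ref{groups}(2), the hypersurface germ $\Phi_j(M)$ is invariant under $\wh{K_j}$. Hence $\wh{K_j}\subset\Gamma$, and $\Gamma$ is the increasing union of the saturated groups $\wh{K_j}$.

Conversely, given an increasing union of saturated groups, we apply Theorem~\ref{main} to $(\HH,0)$. The resulting germ is strongly pseudoconvex. It is not spherical, since it has no contracting CR-automorphism.
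\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Sufficiency follows from Theorem~\ref{main}. For necessity, let $\wt M$ satisfy \eqref{real}.

Suppose that $(\wt M,p)$ is spherical. Then $G$ contains a contraction $g$ that preserves both $M$ and $\wt M$. For $q\in M$ near $p$ we have $\dist(q,\wt M)\le C^j\dist(g^j(q),\wt M)$, with $C$ a Lipschitz constant of $g^{-1}$. The points $g^j(q)$ tend to $p$ exponentially fast, and the tangency has infinite order. So the right side tends to $0$, and $(M,p)=(\wt M,p)$.

Otherwise we apply the preceding proof to $\wt M$. Now each $f_U$, $U\in K_j$, extends to a holomorphic germ $F_U\in G$. The sets
$$\{U\in K_j:|\partial^\alpha f_U(p)|\le\alpha!\,\nu^{|\alpha|}\text{ for all }\alpha\},\qquad \nu=1,2,\ldots,$$
are closed and cover $K_j$. By Baire's theorem one of them has an interior point, and finitely many of its translates cover $K_j$. So all $F_U$, $U\in K_j$, are holomorphic and uniformly bounded on one ball about $p$. Formula \eqref{average}, with $F_U$ in place of $f_U$, then defines holomorphic coordinates that linearize them. Thus $G$ is an increasing union of compact subgroups. Finally, $\wh G\subset\Aut(\wt M,p)=G$ by Theorem~\ref{main}.
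\end{proof}

Our last example shows that Theorem~\ref{main} cannot be extended to arbitrary groups, even with a different definition of $\wh G$.

\begin{Exa}\label{nonlin}
Choose $\zeta\in S^1$, not a root of unity, such that $|\zeta^k-1|<e^{-k^3}$ for all $k$ in an infinite set $J$ of integers $k\ge2$. The hypersurface
$$M_0:=\{\Im w=|z_1|^2+|z_2|^2+|z_1|^4\}\subset\C^3$$
has nonzero Chern--Moser tensor at $0$. The series $\eta:=\sum_{k\in J}z_1^ke^{ik^2w}$ converges with all derivatives for $|z_1|\le1/2$ and $\Im w\ge0$. So $(z_1,z_2+\eta,w)$ maps $(M_0,0)$ CR-diffeomorphically onto a smooth strongly pseudoconvex germ $(M,0)$. The rotation $z_1\mapsto\zeta z_1$ of $M_0$ becomes an entire map $f\in\Aut(M,0)$, whose iterates are
$$f^j(z_1,z_2,w)=\Big(\zeta^jz_1,\ z_2+\sum_{k\in J}(\zeta^{jk}-1)z_1^ke^{ik^2w},\ w\Big).$$
If $f$ were holomorphically linearizable, these iterates would be uniformly bounded near $0$. Cauchy's estimates at $w=-i\eps$ would give $|\zeta^{jk}-1|\eps^ke^{\eps k^2}\le C$ for some $\eps,C>0$, all $j$ and all $k\in J$. This is false, since for each $k$ there is $j$ with $|\zeta^{jk}-1|\ge1$.

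Hence $f$ is not holomorphically linearizable, and it lies in no compact subgroup. By Corollary~\ref{iff}, every $f$-invariant germ tangent to $(M,0)$ to infinite order has a CR-automorphism that does not extend holomorphically.
\end{Exa}

\end{document}
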